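\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{{\rm e}}
\begin{document}

\title{Mechanical relaxation and fragility with interacting relaxation centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchenau's relation between the fragility and the rise of the fast
relaxation needs a postulated $\alpha$-peak and contains no interaction
between the relaxation centers. Here the double wells of the
Gilroy-Phillips model are coupled through the elastic part of their
barriers, in a mean-field model with detailed balance. The model is solved
exactly in the high-barrier limit, for any distribution of bare barriers
and any stable coupling. The whole shear relaxation curve and the
activation energy of the viscosity follow from the energy of a string
pulled taut over an obstacle. The solution yields a fragility relation
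without time-temperature scaling. It consists of the known sum-rule term
and a new interaction term, both calculable from one relaxation curve. The
primary process acquires a sharply defined onset, at which the two terms
are exactly equal. For a constant barrier density $f_0$ and full coupling,
the flow barrier is $(\ln3)/4f_0$, in place of the $1/3f_0$ of the
1/3-rule. The relation is consistent with published parameters of
polystyrene and gives a distinct prediction for vitreous silica.
\end{abstract}

\maketitle

\section{Introduction}

Any relaxation time $\tau$ of a glass former can be expressed as a barrier
$V$ through the Arrhenius relation
\begin{equation}
\tau=\tau_0\,\e^{V/k_BT},
\end{equation}
with $\tau_0\approx10^{-13}$ s. For the secondary relaxation, $V$ is the
barrier of a local double well, as in the model of Gilroy and Phillips
\cite{gilroy}. The barrier $V_\alpha$ of the flow process grows on cooling.
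Its logarithmic slope $I=-d\ln V_\alpha/d\ln T$ measures the fragility. For
a Vogel-Fulcher law, $I=T_0/(T_g-T_0)$ at the glass temperature $T_g$.

Buchenau \cite{bu01} described both processes by one barrier distribution
function $f(V)$, which must integrate to one in a liquid. He divided it
into a secondary part $f_s$ and a narrow $\alpha$-peak, whose weight
$w_\alpha$ is kept constant by time-temperature scaling. The sum rule then
gives
\begin{equation}\label{old}
I=\overline{\alpha_s}\,\frac{1-w_\alpha}{V_\alpha f_s(V_\alpha)},
\end{equation}
where $\overline{\alpha_s}$ is the average of
$\partial\ln f_s/\partial\ln T$. This becomes a prediction when
$\overline{\alpha_s}$ is identified with the coefficient $\alpha_s$
measured in the picosecond range. The peak itself is an input. The fits gave
$w_\alpha\approx1/2$, and the reason for this generalized Maxwell criterion
was left open, with the remark that it should involve the coupling between
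the centers.

Later, Buchenau introduced the coupling through an assumed enhancement
factor $G^2/G(t)^2$, where $G(t)$ is the shear relaxation modulus and $G$
its initial value. This gives the 1/3-rule $\int_0^{V_M}f_0\,dV=1/3$ for
the bare barrier density $f_0$ and the barrier $V_M$ of the viscosity
\cite{bu03}, and a fragility formula based on it \cite{bu09}. The elastic
models \cite{shoving,ecnle} derive the barrier from the stiffness of the
surroundings, taken at a fixed short time. The excitation picture
\cite{seer,review} equates the change of $V_\alpha$ to the shift of the
local barrier spectrum, but does not predict its absolute value
\cite{persp}. The elastoplastic models of Refs.~\cite{epm} contain the
interaction, but give up detailed balance. Whether the interaction changes
the leading activation energy at a fixed equilibrium distribution of local
barriers has recently been posed as an open test \cite{persp}.

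The present paper calculates $f(V)$ and the fragility for interacting
centers in thermal equilibrium. The mechanism is that a barrier is partly
elastic energy of the surroundings, which soften as other centers relax.
The model combines this idea of the shoving model \cite{shoving} with a
kinetic constraint \cite{fa} and with a reaction gated by a fluctuating
coordinate \cite{gate}. Escape with long memory has been studied for given
memory kernels \cite{memory}. Here the memory times are themselves
activated and must be found self-consistently.

Section II defines and solves the model. The main results are
eq.~(\ref{main}) for the relaxation curve and eq.~(\ref{frag}) for the
fragility, which contains eq.~(\ref{old}) as the case of zero coupling.
Section III applies them to polystyrene and silica. Section IV discusses the
results and their limits, and Section V summarizes.

\section{The interacting Gilroy-Phillips model}

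\subsection{The gated double well}

Write $\ep=k_BT$ and measure times in units of $\tau_0$. Center $i$ has a
well index $s_i=\pm1$, an asymmetry $\Delta_i$ and a bare barrier $u_i$. It
also has a harmonic coordinate $x_i$, the distortion which opens the way
between the wells. The distortion has the energy $x_i^2$, and a jump needs
$x_i\ge\sqrt{u_i}$.

Like any strain, $x_i$ changes the asymmetries of other centers. In the
mean-field geometry of a directed tree, it acts on the $n$ centers
$j\in\partial i$ directly below $i$:
\begin{equation}\label{ham}
H=\sum_i\Big[x_i^2-\frac{\Delta_i}{2}s_i
-c\,x_i\sum_{j\in\partial i}(s_j-\bar s_j)\Big],\qquad
\bar s_j=\tanh\frac{\Delta_j}{2\ep}.
\end{equation}
The coordinate obeys $\dot x_i=-\frac12\partial H/\partial x_i$ plus white
noise of strength $\ep$. While $x_i\ge\sqrt{u_i}$, the index $s_i$ is
redrawn at unit rate from its conditional Boltzmann distribution. The gate
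does not involve $s_i$, so detailed balance holds.

The pairs $(u_i,\Delta_i)$ are drawn independently. Let $F(u)$ be the
fraction of barriers not exceeding $u$, counted with the Gilroy-Phillips
weight $1-\bar s^2=\cosh^{-2}(\Delta/2\ep)$. Its density, if it has one, is
$f_0(u)$. We let $n\to\infty$ at fixed
\begin{equation}
\lambda=nc^2\langle1-\bar s^2\rangle/2\ep<1 .
\end{equation}
This is the fraction of the stiffness of $x$ which the surroundings can
relax. Independent centers have $\lambda=0$. A barrier stored entirely in
the surroundings, as in the shoving model, corresponds to $\lambda\to1$.

\subsection{Self-consistent equations}

The probability that a center is not redrawn during a time $t$ is
\begin{equation}\label{surv}
S_u(t)=\Big\langle\exp\Big[-\int_0^t\Theta\big(x(t')-\sqrt u\big)dt'\Big]\Big\rangle .
\end{equation}
Since $c\to0$, the autocovariance of $s$ is $(1-\bar s^2)S_u(t)$. An
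external shear couples to the centers with random signs, so that cross
correlations drop out. With the sum rule of Ref.~\cite{bu01} for a liquid,
\begin{equation}\label{phi}
\phi(t)\equiv G(t)/G=\int S_u(t)\,dF(u).
\end{equation}

The gate of a center depends only on its own subtree. The $n$ centers in
$\partial i$ are therefore redrawn at independent times, which $x_i$ does
not influence. Compare $s_j$ with the value $s_j^0$ obtained from the same
random numbers at $x_i=0$. The force $(c/2)\sum_j(s_j^0-\bar s_j)$ becomes a
Gaussian noise with covariance $\lambda\ep\phi(t)/2$.

The difference $s_j-s_j^0$ is nonzero with probability $O(c)$. Its mean is
$(1-\bar s_j^2)\,c\,x_i(t-t_j)/\ep+O(c^2)$, where $t_j$ is the time since
the last redrawing, with weighted density $-\phi'$. The fluctuations of the
corresponding force have a variance $O(nc^3)$, which vanishes. Thus
\begin{equation}\label{gle}
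\dot x=-x-\lambda\int_0^\infty\phi'(t')\,x(t-t')\,dt'+\xi,\qquad
\langle\xi(t)\xi(0)\rangle=\ep\,\delta(t)+\frac{\lambda\ep}{2}\phi(|t|).
\end{equation}
With the Laplace transform $\tilde\phi$, the local compliance is
\begin{equation}\label{chi}
\chi(s)=\frac{1}{s+1-\lambda+\lambda s\tilde\phi(s)}=\int\frac{k}{s+k}\,m(dk).
\end{equation}
If $\phi$ is a mixture of decaying exponentials, the second form holds with
a positive measure $m$, because the reciprocal of a complete Bernstein
function is a Stieltjes function \cite{bernstein}. The limits $s\to\infty$
and $s\to0$ give
\begin{equation}\label{mom}
\int k\,m(dk)=1,\qquad \int m(dk)=J_e\equiv\frac1{1-\lambda},
\end{equation}
where a nondecaying part of $\phi$ is counted at $k=0$. By eq.~(\ref{gle}),
$x$ has the power spectrum $-\ep\,{\rm Im}\,\chi(i\omega)/\omega$. It is
therefore the stationary Gaussian process with
\begin{equation}\label{cov}
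\langle x(t)x(0)\rangle=\frac{\ep}{2}\int\e^{-k|t|}\,m(dk).
\end{equation}
Equations (\ref{surv}), (\ref{phi}), (\ref{chi}) and (\ref{cov}) are the
mean-field equations. Everything below is derived from them.

They have a solution at every temperature. The process (\ref{cov}) is a sum
of reversible Ornstein-Uhlenbeck modes, so the spectral theorem makes $S_u$
a mixture of exponentials, with mean rate at most one. The equations thus
map the weakly compact convex set of such rate distributions into itself.
The map is continuous: convergence of the rate distribution implies that of
$\chi$, of $m$, of the covariance, and hence of all moments of the bounded
integral in eq.~(\ref{surv}). Schauder's theorem gives a fixed point. The
results below hold for every fixed point.

\subsection{Barrier crossing in a relaxing medium}\label{secY}

The high-barrier limit is $\ep\to0$ at fixed $F$ and $\lambda$, with
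$t=\e^{V/\ep}$. Consider first any family of processes (\ref{cov}) whose
two moments are bounded by the values in eq.~(\ref{mom}). Suppose that the
weight $m([\e^{-V/\ep},\infty))$ tends to $j(V)$ at the continuity points
$V>0$ of $j$.

Order the modes from fast to slow and label them by the accumulated
compliance $J$. Mode $J$ relaxes at the barrier
$v(J)=\inf\{V>0:j(V)\ge J\}$. Define
\begin{equation}\label{Y}
Y(V)=\max\Big\{\int_0^{J_e}\!a\,dJ:\ a\ge0,\quad
\int_J^{J_e}\!a^2dJ'\le\big(V-v(J)\big)_+\ \mbox{for all }J>0\Big\}.
\end{equation}
The maximum exists by weak compactness in $L^2$. We will show that
\begin{equation}\label{law}
S_u(\e^{V/\ep})\to1\quad\mbox{if }\sqrt u>Y(V),\qquad
S_u(\e^{V/\ep})\to0\quad\mbox{if }\sqrt u<Y(V).
\end{equation}

In eq.~(\ref{Y}), $a\,dJ$ is the displacement of a group of modes and
$a^2dJ$ is its energy. The modes slower than $J$ are renewed only
$\e^{(V-v(J))/\ep}$ times, which limits the energy they can collect. This
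variational problem is known from the ground state of the generalized random
energy model \cite{grem} and from related multiscale fields \cite{multi}.
The proof adapts the first and second moment arguments used there.

{\it Trimming.} If all bounds in eq.~(\ref{Y}) are lowered by at most
$\delta$, staying nonnegative, then $Y$ falls by at most
$\sqrt{J_e\delta}$. To see this, set $a=0$ on the final interval that
carries the energy $\delta$ (everywhere, if the total is smaller) and apply
the Cauchy-Schwarz inequality. In particular, $Y$ is continuous.

{\it Bands.} Let $V=L\delta$ with integer $L$, $N=\lceil\e^{\delta/\ep}\rceil$
and $t_l=N^l$. By continuity and monotonicity, we may assume that all
rational multiples of $V$ are continuity points of $j$. Split $x$ into
independent parts $x_1,\dots,x_{L+1}$. The first has the rates $k\ge1/t_1$,
the last has $k<1/t_L$, and the others have $1/t_l\le k<1/t_{l-1}$. Let
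$m_l$ be their weights, and let
\begin{equation}\label{YL}
Y_L=\max\Big\{\sum_{l=1}^L\sqrt{m_lE_l}:\ E_l\ge0,\quad
\sum_{l\ge i}E_l\le(L-i+1)\delta,\quad i=1,\dots,L\Big\}.
\end{equation}
As $\ep\to0$, this becomes eq.~(\ref{Y}) with $v$ rounded down by at most
$\delta$. Hence $Y-o(1)\le Y_L\le Y+\sqrt{J_e\delta}+o(1)$.

{\it Upper bound.} We use two facts on centered Gaussian processes
\cite{adler}. Smaller mean square increments imply a smaller mean supremum
(Sudakov-Fernique). If the variances are at most $\sigma^2$, the supremum
exceeds its mean by $b$ with probability at most $\e^{-b^2/2\sigma^2}$
(Borell).

The mean square increment of $x_l$ over a time $t$ is at most
$\ep J_et/t_{l-1}$; for $l=1$ this follows from eq.~(\ref{mom}). Comparison
with Brownian motion bounds its mean supremum over a cell of length
$t_{l-1}$ by $\sqrt{\ep J_e}$. Write the excess of the supremum over this
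bound, if positive, as $\sqrt{m_lE_l}$, and put $E_l=0$ otherwise. Then
${\rm Prob}(E_l>E)\le\e^{-E/\ep}$.

Divide $[0,t_L]$ into nested cells of lengths $t_0,\dots,t_{L-1}$. Along a
chain of nested cells, the $E_l$ are independent. The sum $\sum_{l\ge i}E_l$
depends only on the cell of length $t_{i-1}$, and there are $N^{L-i+1}$ of
these. For each of them, the sum exceeds $(L-i+2)\delta$ with a probability
of at most $\e^{-(L-i+2)\delta/\ep}$ times a polynomial in $1/\ep$.

With probability tending to one, all chains therefore obey the bounds of
eq.~(\ref{YL}) up to $\delta$. The supremum of $x_{L+1}$ tends to zero in
probability. Trimming gives $\sup x\le Y+2\sqrt{J_e\delta}+o(1)$. Since
$\delta$ is arbitrarily small, the first half of eq.~(\ref{law}) follows.

{\it Lower bound.} Take the optimal $E_l$ of eq.~(\ref{YL}) and trim them by
$2\delta$. Then $E_{L-1}=E_L=0$ and $\sum_{l\ge i}E_l\le(L-i-1)\delta$ for
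$i\le L-2$. Let $Z$ be the total time in $[0,t_L]$ during which
\[
x_l\ge\sqrt{m_lE_l}\quad\mbox{for all }l\le L-2,\qquad
x_{L-1}+x_L+x_{L+1}\ge-\sqrt\delta .
\]
The first conditions have probabilities $\pi_l=\e^{-(E_l+o(1))/\ep}$. The
last has a probability tending to one. Thus $\langle Z\rangle\to\infty$.

Put $R=\ep^{-2}$. At lags beyond $Rt_l$, the correlation coefficient of
$x_l$ is at most $\e^{-R}$. By the Hermite expansion, the condition on $x_l$
then holds at both times with probability at most
$\pi_l^2+\e^{-R}\pi_l=\pi_l^2(1+o(1))$. At shorter lags we use the bound
$\pi_l$. Sorting the lags by the first $i$ for which they lie below $Rt_i$,
\begin{equation}
\frac{\langle Z^2\rangle}{\langle Z\rangle^2}\le(1+o(1))
\Big[1+\sum_{i=1}^{L-2}\frac{2Rt_i}{t_L\prod_{l=i}^{L-2}\pi_l}\Big]\to1,
\end{equation}
because each term of the sum is at most $\e^{-(\delta-o(1))/\ep}$. So
$Z\to\infty$ in probability. During this time,
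$x\ge Y-\sqrt{2J_e\delta}-\sqrt\delta-o(1)$. This proves the second half of
eq.~(\ref{law}).

\subsection{The barrier distribution function $f(V)$}

For $0<p<1$, define
\begin{equation}\label{defs}
u(p)=\inf\{u:F(u)\ge p\},\qquad J=\frac1{1-\lambda p},\qquad y(J)=\sqrt{u(p)},
\end{equation}
and put $y=0$ for $0\le J\le1$. Thus $y$ is the distortion needed by the
next center, as a function of the compliance supplied by those that have
already relaxed.

{\it For any $F$ and any $0<\lambda<1$, the fraction $p$ of the shear
modulus has relaxed at the time $\e^{(V(p)+o(1))/\ep}$, where}
\begin{equation}\label{main}
V(p)=D(J)\equiv\min\Big\{\int_0^Jz'^2\,dJ':\ z(0)=0,\quad
z\ge y\mbox{ on }[0,J]\Big\}.
\end{equation}
More precisely, $\phi(\e^{V/\ep})\to1-P(V)$ at all continuity points $V>0$
of the inverse function $P$ of $V(p)$. The observed barrier distribution
function is $f=dP/dV$.

The minimizer is a string pulled taut over the obstacle $y$, that is, the
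least concave majorant $z$ of $y$ on $[0,J]$. Indeed, any admissible $w$ has
$\int z'(w'-z')\,dJ'=\int(w-z)\,d\nu\ge0$, because the positive measure
$\nu=-z''+z'(J)\delta_J$ lives on the contact points. The string is
nondecreasing, is linear on $[0,1]$, and ends at $y(J)$.

To prove eq.~(\ref{main}), take any sequence of solutions with $\ep\to0$.
Select a subsequence on which the distributions of $-\ep\ln k$ for $\phi$
and for $m$ converge. In this variable, the kernels $\e^{-kt}$ and $s/(s+k)$
at $t=1/s=\e^{V/\ep}$ tend to the same step function. If $1-P(V)$ denotes
the limit of $\phi$, eq.~(\ref{chi}) therefore gives
\begin{equation}
j(V)=\frac{1}{1-\lambda P(V)} .
\end{equation}
In particular, $v=0$ on $(0,1]$. These elastic modes can take up any
additional energy, so $Y$ increases strictly from $0$ to $\infty$.

By eqs.~(\ref{phi}) and (\ref{law}), $Y(V)>y(J)$ implies $P(V)\ge p$, while
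$Y(V)<y(J)$ implies $P(V)<p$. Self-consistency thus requires
\begin{equation}\label{sc}
Y\big(v(J)\big)=y(J),\qquad 0<J<J_e,
\end{equation}
where $Y$ itself depends on the whole function $v$. We show that this forces
$v=D$.

{\it Proof of $D\le v$.} Let $a$ be optimal for $Y(v(J))$ and put
$z(J')=\int_0^{J'}a$. Then $a$ vanishes beyond $J$, and its energy is at
most $v(J)$. For $J_1<J$, its energy beyond $J_1$ is at most $v(J)-v(J_1)$.
We can therefore replace $a$ on $(0,J_1)$ by the optimum for $Y(v(J_1))$
without violating any bound. The replacement cannot increase the
displacement, so $z(J_1)\ge Y(v(J_1))=y(J_1)$. Hence $z$ is admissible in
eq.~(\ref{main}), and $D(J)\le v(J)$.

{\it Proof of $v\le D$.} Fix $J_2<J_e$ and suppose that
$M=\sup_{J\le J_2}[v(J)-D(J)]$ is positive. It is finite, because
$Y(V)\ge\sqrt V$ gives $v\le y^2$. For $1<J\le J_2$, take the string $z$ on
$[0,J]$. Put $a=(z'(0)^2+M)^{1/2}$ on $(0,1)$, $a=z'$ on $(1,J)$, and $a=0$
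beyond.

The total energy is $D(J)+M$. For $1<J_1\le J$, the energy beyond $J_1$ is
at most
\[
D(J)-D(J_1)\le D(J)+M-v(J_1).
\]
So $a$ is admissible in eq.~(\ref{Y}) at $V=D(J)+M$. Since
$z'(0)\le y(J_2)$,
\[
Y\big(D(J)+M\big)\ge y(J)+b,\qquad b=\sqrt{y(J_2)^2+M}-y(J_2)>0 .
\]
Trimming by $b^2/J_e\le M$ leaves $Y\ge y(J)$. By eq.~(\ref{sc}),
$v(J)\le D(J)+M-b^2/J_e$ for all $J\le J_2$, which contradicts the
definition of $M$.

All subsequences thus have the same limit, and eq.~(\ref{main}) is proved.
The Cauchy-Schwarz inequality and the trial function $y(J)\min(J',1)$ give
\begin{equation}\label{bounds}
(1-\lambda p)\,u(p)\le V(p)\le u(p).
\end{equation}
For $\lambda\to0$ one recovers the Gilroy-Phillips model. At any coupling,
a picosecond experiment, which has a small $p$, sees the bare distribution.

\subsection{The viscosity}

Let the bare barriers have a finite upper end $u_m$. Then the viscosity
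$\eta=G\tau_0\int_0^\infty\phi\,dt$ obeys
\begin{equation}\label{visc}
\ep\ln(\eta/G\tau_0)\to V_M\equiv\lim_{p\to1}V(p).
\end{equation}
The lower bound follows from $\int\phi\,dt\ge t\phi(t)$. For the upper
bound, one must exclude a long tail of small weight.

Fix $V>V_M$ and $\delta>0$, and put $t_a=\e^{V/\ep}$ and
$t_b=t_a\e^{\delta/\ep}$. By eq.~(\ref{sc}), there is a $b>0$ with
$\sqrt{u_m}+b<Y(V)$. We show that $\phi(t)\le(t_b/t)^2$ for all $t$ once
$\ep$ is small. This is trivial for $t\le t_b$. For larger $t$, assume it up
to $t/2$. Put $r=(t/t_a)^{1/2}$ and split $x$ into a slow and a fast part at
the rate $k=r/t=1/rt_a$.

The weight $\mu$ of the slow part tends to zero uniformly in $t$, since
$j(V)=J_e$. By eq.~(\ref{chi}) and the assumption, also
\[
\mu\le2[J_e-\chi(k)]\le2J_e^2\,[k+2kt_b+\e^{-r/2}]\le8J_e^2\,\e^{\delta/\ep}/r .
\]
Use the first fact for $r\le\e^{2\delta/\ep}$ and the second for larger $r$.
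They show that $\ep\mu\ln r\to0$ uniformly. By Borell's inequality on cells
of length $1/k$, the slow part falls below $-b$ in $[0,t]$ with a
probability of at most $(r+1)\e^{-b^2/4\ep\mu}\le r^{-4}/2$.

For the fast part, raise the threshold to $\sqrt{u_m}+b$. Let $K$ be its
survival operator over the time $t_a$, a self-adjoint contraction.
Equation (\ref{law}) applies for any choice of $k(\ep)\le1/t_a$, so
$\|K1\|^2\to0$ uniformly. The free evolution $U$ over the time $1/k$ differs
from the projector on constants by at most $\e^{-1}$ in norm. Hence
$\|KUK\|\le\|K1\|^2+\e^{-1}\le1/2$. The interval $[0,t]$ contains
$\lfloor r/3\rfloor$ such periods, so the survival probability is at most
$2^{-\lfloor r/3\rfloor}\le r^{-4}/2$.

Together, these give $\phi(t)\le r^{-4}\le(t_b/t)^2$, which closes the
induction. Thus $\int\phi\,dt\le2t_b$, and eq.~(\ref{visc}) follows.

\subsection{Primary and secondary relaxation}

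From here on, let $f_0$ be continuous and positive on $(0,u_m)$. Let
$\kappa$ be the maximum of $y(J)/J$, and $J_*$ the last point where it is
reached. The line $z=\kappa J$ is always admissible, so
\begin{equation}\label{squeeze}
y(J)^2/J\le D(J)\le\kappa^2J,
\end{equation}
with equality on both sides at $J_*$. There $V_*=u_*/J_*$, the elastic
barrier evaluated with the fully relaxed stiffness.

Beyond $J_*$ this rule fails, because the string is bent. The centers that
relaxed last are then too slow to give their full help to the next ones.
This defines the onset of the primary process, with the weight
$w_\alpha=1-p_*$. Such a regime always exists for $\lambda$ close to one,
since $y(J_e)/J_e\to0$.

Equality on the right of eq.~(\ref{squeeze}) requires the line to be the
minimizer, and so to end on the obstacle. Hence the onset is also the last
maximum of $V(p)(1-\lambda p)$. For $\lambda\to1$, it is {\it the maximum of
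$G(t)\ln(t/\tau_0)$}, which can be read from data without fitting a peak.
If $p_*<1$, the two bounds in eq.~(\ref{squeeze}) have equal slopes at
$J_*$. Then $D'(J_*)=V_*/J_*$, or
\begin{equation}\label{onset}
\lambda V_*f(V_*)=1-\lambda p_* .
\end{equation}

The string can also be constructed from the measured curve. The function
$\hat V(J')=\int_0^{J'}z'^2$ is concave and not smaller than $D(J')$. It
equals $D$ at the contact points, where the shortened string is again the
minimizer, and it is linear between them. So $\hat V$ is the least concave
majorant on $[0,J]$ of the measured barrier, plotted against
$1/(1-\lambda p)$ and continued by zero to the origin. This inverts
eq.~(\ref{main}):
\begin{equation}\label{inv}
\sqrt{u(p)}=\int_0^J\big(d\hat V/dJ'\big)^{1/2}dJ' .
\end{equation}

\subsection{The fragility}

Let the bare density depend on temperature at fixed $\lambda$. If $T$
changes by a factor $1+\theta$, let $f_0$ change by the factor
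$1+\theta\alpha_0(u)+o(\theta)$, uniformly over the barriers considered and
with bounded $\alpha_0$. Define
\begin{equation}
\bar\alpha(p)=\frac1p\int_0^{u(p)}\alpha_0f_0\,du,\qquad
I(p)=-\frac{\partial\ln V(p)}{\partial\ln T}.
\end{equation}
Every level $p<1$ has its own index, so no time-temperature scaling is
assumed.

A center with given $u$ moves from $J$ to $J+\theta g$, where
$g=\bar\alpha J(J-1)$ for $J>1$ and $g=0$ otherwise. The element
$dJ=\lambda J^2f_0\,du$ is stretched by the factor $1+\theta g'$, with
$g'=\alpha_0+2(J-1)\bar\alpha$. If we keep the old $J$ as the label, the
obstacle stays the same. To first order, the energy in eq.~(\ref{main})
becomes $\int z'^2(1-\theta g')\,dJ'$, and the end point for fixed $p$ moves
to $J-\theta g$.

The functional is uniformly convex, so the minimizing $z'$ varies
continuously in $L^2$ under both changes. We may thus use the old string in
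the term proportional to $\theta$. Wherever $D$ is differentiable,
\begin{equation}
\delta V=-\theta\,g\,D'(J)-\theta\int_1^Jg'z'^2\,dJ'+o(\theta).
\end{equation}
Inserting $D'=1/\lambda J^2f$, $J-1=\lambda pJ$ and $z'^2dJ'=d\hat V$, we
obtain the fragility relation
\begin{equation}\label{frag}
I(p)=\frac{\bar\alpha\,p}{Vf(V)}
+\frac1V\int_1^J\big[\alpha_0+2(J'-1)\bar\alpha\big]\,d\hat V(J'),
\end{equation}
with $V=V(p)$. In the integral, $\alpha_0$ and $\bar\alpha$ are taken at
$J'$.

The first term is eq.~(\ref{old}) with $p=1-w_\alpha$. The second is the
interaction term. It vanishes for $\lambda\to0$ and is positive if the bare
density rises with temperature.

Suppose, as in Ref.~\cite{bu01}, that the density rises uniformly, with the
upper cutoff fixed by the sum rule. Then $\alpha_0$ is the picosecond
coefficient $\alpha_s$. Since $\hat V$ is linear on $[0,1]$,
\begin{equation}\label{uniform}
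I=\alpha_s\Big[\frac{p}{Vf(V)}+\frac1V\int_0^V\big(2\hat J(V')-1\big)dV'\Big].
\end{equation}
Here $\hat J$, the inverse of $\hat V$, is the greatest convex function on
$[0,V]$ which starts at the origin and stays below $1/(1-\lambda P)$.

At the onset, the result is simple for any $\alpha_0(u)$. By
eq.~(\ref{onset}), the first term of eq.~(\ref{frag}) is
$\bar\alpha(J_*-1)$. Since $\hat V=V_*J'/J_*$, the second term is
$g(J_*)/J_*$, which has the same value. Therefore
\begin{equation}\label{two}
I(p_*)=2\,\frac{\bar\alpha\,(1-w_\alpha)}{V_*f(V_*)}
=\frac{2\bar\alpha\,\lambda(1-w_\alpha)}{1-\lambda(1-w_\alpha)}
\ \longrightarrow\ 2\bar\alpha\,\frac{1-w_\alpha}{w_\alpha}
\quad(\lambda\to1).
\end{equation}
{\it At the onset of the primary process, the interaction doubles the
fragility given by the sum rule, for every bare distribution and every
coupling with $w_\alpha>0$.}

There is no conflict with the sum rule. Equation (\ref{old}) remains an
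identity for the rise of the observed relaxation up to a fixed level. At the
onset, however, that rise is twice the rise of the bare density, and it is
the bare density which the picosecond experiment measures.

\subsection{The generic case}

Take $F=(u/u_m)^a$, so that $y\propto(1-1/J)^{1/2a}$. The ratio $y/J$ rises
up to $J_*=1+1/2a$, and $y$ is concave beyond that point. The string is thus
straight up to $J_*$ and then follows the obstacle. For $\lambda(1+2a)>1$,
\begin{equation}\label{w}
w_\alpha=1-\frac{1}{\lambda(1+2a)},
\end{equation}
and
\begin{equation}\label{power}
V(p)=\begin{cases}
u_m\,p^{1/a}(1-\lambda p),&p\le p_*,\\[1ex]
V_*+\dfrac{u_m}{4a^2\lambda}\displaystyle\int_{p_*}^p q^{1/a-2}(1-\lambda q)^2dq,&p\ge p_*.
\end{cases}
\end{equation}
A uniform rise of this density only rescales $u_m$, so $I=\alpha_s/a$ at all
levels. Equations (\ref{two}) and (\ref{w}) give the same value, an
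independent check of the factor two.

For a constant density ($a=1$) and $\lambda\to1$, one finds $f=f_0/(1-2p)$
for $p\le1/3$ and $f=4pf_0/(1-p)^2$ for $p\ge1/3$. The modulus vanishes at
\begin{equation}\label{ln3}
V_M=\frac{\ln3}{4f_0},\qquad\mbox{with}\quad
1-P(V)\simeq\big[12f_0(V_M-V)\big]^{1/3}\quad\mbox{near }V_M .
\end{equation}
A featureless bare distribution thus produces its own $\alpha$-peak. Since
$f_0V(1/2)=[\ln(3/2)+5/8]/4$, half of the modulus is lost in the last 6.2\%
of the barrier range.

The factor $(1-p)^{-2}=G^2/G(t)^2$ and the resulting exponent $1/3$ are
those of Ref.~\cite{bu03}. Here they are derived, together with the
additional factor $4p$. The value $f_0V_M=0.275$ replaces the $1/3$ of the
1/3-rule.

If one used the relaxed stiffness at all times, one would get
$f_0V=p(1-p)$. This is the load curve of a fiber bundle \cite{daniels},
which collapses in one avalanche at $p=1/2$. The exact solution has no such
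avalanche, because the rule already fails at $p=1/3$.

\section{Comparison to experiment}

The estimates below use the fit parameters of Ref.~\cite{bu01}. They assume
$\lambda\to1$ and a uniform rise of the bare density. Nothing is refitted.

\subsection{Polystyrene}

The published description has $V_\alpha=1.107$ eV, a Gaussian peak of weight
0.54 and full width 0.107 eV, and $V_\alpha f_s\approx0.3$. We take $f_s$ to
be constant in the upper half of the barrier range. Write
$V/V_\alpha=1+0.041\zeta$ and let $\Phi$ be the normal distribution
function. Below the peak maximum,
\[
1-p=0.54\,[1-\Phi(\zeta)]-0.0123\,\zeta,\qquad
V_\alpha f=0.3+5.25\,\e^{-\zeta^2/2}.
\]
Equation (\ref{onset}) holds at $\zeta=-2.36$, where $V_*=0.90V_\alpha$ and
$w_\alpha=0.56$. Equation (\ref{two}) then gives $I(p_*)=1.55\,\alpha_s$.
The neutron value $\alpha_s=7.7\pm1$ predicts $11.9\pm1.5$, and the
Brillouin value $10\pm3$ predicts $15\pm5$.

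The published fit to the creep data corresponds to
$I=6.9\times0.46/0.3=10.6$ at the peak. A rigid shift of the peak makes this
11.7 at the onset, in agreement with both predictions.

This is only a consistency check. The input 0.3 is a rounded number, and
another compilation gives $I=7.6$ for polystyrene \cite{bu09}. Moreover, the
prefactor $0.46/0.3$ of eq.~(\ref{old}), evaluated at the fitted peak,
happens to be almost the same as ours. Polystyrene does not decide between
the two relations.

\subsection{Vitreous silica}

For silica they differ. Here $V_\alpha=4.35$ eV, the peak has the weight
0.54 and the width 0.263 eV, and $V_\alpha f_s(V_\alpha)\approx2.5$.
Equation (\ref{old}) gives $I=0.18\,\alpha_s$.

We evaluate eq.~(\ref{uniform}) at the peak maximum, where the first term is
0.067. If $f_s$ does not exceed its value at $V_\alpha$, then
$1-P\le0.54+2.5(1-V/V_\alpha)$. So $\hat J$ lies above the convex curve
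which rises linearly to 1 at $0.816V_\alpha$ and then follows the reciprocal
of this bound. The second term is therefore at least
$0.816+0.8\ln(1/0.54)-1=0.309$, and $I\ge0.37\,\alpha_s$.

The published $T_g=1460$ K and $T_g-T_0=850$ K give $I=0.72$, with a large
uncertainty. For this value, the model predicts $\alpha_s<2$, while
eq.~(\ref{old}) with the same input gives 3.9. A picosecond measurement in
the equilibrium melt, combined with an accurate fragility, could tell them
apart.

\section{Results and discussion}

\subsection{Results for the flow process}

Table I collects three cases of eq.~(\ref{power}). The exponent $a=1/2$
means a flat distribution of the threshold distortion $\sqrt u$. The
exponent $a=3/4$ is that of the soft-potential density
$f_0\propto u^{-1/4}$ used for low barriers in Ref.~\cite{bu01}.

\begin{center}
Table I: The flow process for $F=(u/u_m)^a$ and $\lambda\to1$

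\medskip
\begin{tabular}{|l|c|c|c|}
\hline
$a$ & 1/2 & 3/4 & 1\\ \hline
$w_\alpha$ & 1/2 & 3/5 & 2/3\\
$V_M/u_m$ & 1/6 & 0.226 & $(\ln3)/4$\\
$V_*/V_M$ & 0.75 & 0.78 & 0.81\\
$I/\alpha_s$ & 2 & 4/3 & 1\\ \hline
\end{tabular}
\end{center}

Within the model, this answers the question why flow begins when a sizeable
part of the modulus is left. It begins when the compliance grows as fast,
in relative terms, as the distortion needed by the next centers:
$d\ln J/d\ln y=1$. The generalized Maxwell criterion $w_\alpha=1/2$ is exact
for a flat threshold distribution at full coupling. It is not universal; the
general criterion is eq.~(\ref{onset}).

\subsection{Discussion}

In a snapshot of the model, center $i$ has the barrier
$(\sqrt{u_i}-h_i)^2$, where the displacement $h_i$ caused by its neighbors
is of order $\sqrt{k_BT}$. The equilibrium distribution of local barriers
thus tends to $F$ for every $\lambda$. Yet the leading activation energy of
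the viscosity depends on $\lambda$. For a constant density, it falls from
$u_m$ to $0.275u_m$. The model is therefore a solved instance of the test
proposed in Ref.~\cite{persp}, in which the interaction does set the rate.

Other proposed sources of fragility enter eq.~(\ref{main}) as changes of
$F$. If all bare barriers scale with $G(T)$, so does $V(p)$, which is the
shoving result. If they all shift by a small amount \cite{seer}, and the
maximum of $y/J$ is unique, eq.~(\ref{squeeze}) shows that $V(p_*)$ shifts
by only $1-\lambda p_*$ times that amount.

Equation (\ref{law}) also says which modulus belongs in an elastic barrier.
Take a medium with one secondary process of compliance step $\delta J$ at
the barrier $V_\beta$. A center then relaxes at
\begin{equation}
V=\begin{cases}
u,&u\le V_\beta,\\
V_\beta+(\sqrt u-\sqrt{V_\beta})^2/\delta J,&V_\beta\le u\le(1+\delta J)^2V_\beta,\\
u/(1+\delta J),&u\ge(1+\delta J)^2V_\beta .
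\end{cases}
\end{equation}
Slow modes can help although the jump itself is fast, because they fluctuate
during the waiting time. In squalane, however, the unrelaxed modulus was
found to describe the data better than the one between the two processes
\cite{squalane}. This warns against assuming $\lambda\to1$ for every liquid.

The results have three limits. First, they are exact for the mean-field
equations; the spatial correlations of a three-dimensional liquid are
absent. Second, they give the leading order in $k_BT/V$, which is about
$1/35$ at $T_g$. Prefactors, and with them the Kohlrausch shape, are not
determined. Third, as in Ref.~\cite{bu01}, the total relaxation strength and
the temperature dependence of the bare density are inputs. The model does
not explain why the number of centers rises above $T_g$.

\section{Summary and conclusions}

The Gilroy-Phillips model has been supplied with an elastic interaction that
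respects detailed balance. Its mean-field equations were solved in the
high-barrier limit for an arbitrary distribution of bare barriers. The
solution, eq.~(\ref{main}), gives the position, weight and width of the
primary process, which were fit parameters in the sum-rule description. It
also gives the activation energy of the viscosity. For a given coupling,
eq.~(\ref{inv}) recovers the bare barriers from a measured curve.

The relation between the fragility and the rise of the fast relaxation
becomes eq.~(\ref{frag}). It needs neither time-temperature scaling nor a
separate primary distribution, and it reduces to Buchenau's relation for
independent centers. At the onset of flow, the interaction term is as large
as the sum-rule term. The most direct test would be the temperature
coefficient of the picosecond relaxation in a strong glass former such as
silica.

\begin{thebibliography}{99}
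\bibitem{gilroy} K. S. Gilroy and W. A. Phillips, Phil. Mag. B {\bf 43}, 735 (1981).
\bibitem{bu01} U. Buchenau, Phys. Rev. B {\bf 63}, 104203 (2001), cond-mat/0008280.
\bibitem{bu03} U. Buchenau, cond-mat/0202036; J. Phys.: Condens. Matter {\bf 15}, S955 (2003), cond-mat/0209172.
\bibitem{bu09} U. Buchenau, J. Chem. Phys. {\bf 131}, 074501 (2009); arXiv:0909.4209.
\bibitem{shoving} J. C. Dyre, N. B. Olsen and T. Christensen, Phys. Rev. B {\bf 53}, 2171 (1996).
\bibitem{ecnle} S. Mirigian and K. S. Schweizer, J. Chem. Phys. {\bf 140}, 194506 (2014).
\bibitem{seer} M. Pica Ciamarra, W. Ji and M. Wyart, Proc. Natl. Acad. Sci. USA {\bf 121}, e2400611121 (2024).
\bibitem{review} M. Pica Ciamarra, J. C. Dyre, E. Lerner and M. Wyart, arXiv:2603.05209.
\bibitem{persp} M. Pica Ciamarra, arXiv:2610.36071.
\bibitem{epm} M. Ozawa and G. Biroli, Phys. Rev. Lett. {\bf 130}, 138201 (2023); A. Tahaei, G. Biroli, M. Ozawa, M. Popovi\'c and M. Wyart, Phys. Rev. X {\bf 13}, 031034 (2023); J. W. Baron and G. Biroli, arXiv:2312.03627.
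\bibitem{fa} G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. {\bf 53}, 1244 (1984).
\bibitem{gate} N. Agmon and J. J. Hopfield, J. Chem. Phys. {\bf 78}, 6947 (1983); H. Sumi and R. A. Marcus, J. Chem. Phys. {\bf 84}, 4894 (1986). For elastic gates in undercooled liquids, see B. Bagchi, arXiv:2606.15557.
\bibitem{memory} I. Goychuk, arXiv:0905.0826; J. Kappler, V. B. Hinrichsen and R. R. Netz, arXiv:1907.12883; A. Barbier-Chebbah, O. B\'enichou, R. Voituriez and T. Gu\'erin, arXiv:2406.04720.
\bibitem{bernstein} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, {\it Bernstein Functions} (de Gruyter, Berlin, 2012), Theorem 7.3.
\bibitem{grem} B. Derrida, J. Physique Lett. {\bf 46}, L401 (1985); A. Bovier and I. Kurkova, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 40}, 481 (2004).
\bibitem{multi} Y. V. Fyodorov and J.-P. Bouchaud, arXiv:0711.4006; B. Mallein, arXiv:1307.4496; N. Kistler, arXiv:1412.0958.
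\bibitem{adler} R. J. Adler and J. E. Taylor, {\it Random Fields and Geometry} (Springer, New York, 2007), Chapter 2.
\bibitem{daniels} H. E. Daniels, Proc. R. Soc. London A {\bf 183}, 405 (1945).
\bibitem{squalane} T. Hecksher, N. B. Olsen and J. C. Dyre, J. Chem. Phys. {\bf 146}, 154504 (2017), arXiv:1701.05086.
\end{thebibliography}

\end{document}
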